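\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bRS}{b^{\mathrm{RS}}}
\newcommand{\bM}{b^{\mathcal M}}
\newcommand{\bN}{\overline N}

\title{A short proof of the Cheeger-M\"uller theorem\\ for symmetric bilinear torsions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Su and Zhang comparing the Ray-Singer and Milnor symmetric bilinear torsions of a flat vector bundle, in every dimension and with no ambiguity of sign. One heat parametrix controls both the small and the large eigenvalues of the Witten Laplacian. A linear deformation to the flat Laplacian then yields the Mathai-Quillen term by a leading order computation. We use neither the Cheeger-M\"uller and Bismut-Zhang theorems nor the estimates behind them.
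\end{abstract}

\section{Introduction}

Cheeger \cite{C} and M\"uller \cite{Mu1} proved the conjecture of Ray and Singer \cite{RS} that the analytic and Reidemeister torsions of a unitary flat bundle agree. M\"uller \cite{Mu2} later allowed unimodular bundles. For an arbitrary flat bundle with a Hermitian metric, Bismut and Zhang \cite{BZ1,BZ2} computed the ratio of the two torsions by means of the Witten deformation \cite{W}.

These results concern absolute values. To reach the complex valued torsion of Turaev \cite{T}, Burghelea and Haller \cite{BH1} replaced the Hermitian metric by a nondegenerate symmetric bilinear form and conjectured the corresponding comparison formula. Their Laplacian is not self-adjoint. Partial results were obtained in \cite{BK,H}. In \cite{BH2} the conjecture was proved up to sign in odd dimensions, by the method of Burghelea, Friedlander and Kappeler \cite{BFK}. That method has a short version due to Braverman \cite{Br}, for Hermitian unimodular bundles in odd dimensions.

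The full formula is due to Su and Zhang \cite[Theorem 3.1]{SZ}. They deduce it from seven intermediate theorems, which cover different ranges of the time $t$ and the Witten parameter $T$. These are proved by adapting or quoting the corresponding results of \cite{BZ1,BZ2}. Cappell and Miller \cite{CM} follow the same route for their torsion.

The purpose of this paper is to prove the theorem of Su and Zhang directly. There are two simplifications.

First, we use a single approximate heat kernel, accurate to any power of $1/T$ on the whole interval $0<t\le2$. It is Mehler's kernel near the critical points and the classical symbolic parametrix elsewhere. Its value at $t=1$ gives the spectral gap and the small eigenforms, and its trace gives the determinant. No rescaled kernels or separate ranges of $(t,T)$ have to be estimated.

Second, we join the Laplacian of the bilinear form by a segment to the flat Laplacian of \cite{CM}, which is locally a direct sum of copies of the Hodge Laplacian. The operators on this segment need not be squares of Dirac operators, but they commute with the differential. This removes the number operator from the derivative of the heat supertrace. The leading term of that derivative is then the Mathai-Quillen integrand. At the flat end, the corresponding term vanishes by Hodge duality.

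Several ingredients are borrowed. The use of the Witten deformation, and the integration of Gaussian forms over unstable cells, come from \cite{BZ1} and \cite[Section 6]{BZ2}. Extracting only the constant term of an expansion in $T$, and using the symmetry $T\to-T$, are ideas of \cite{BFK,Br}. The observation that the skew-adjoint part of the deformed Dirac operator is independent of $T$ is in \cite[Section 4]{SZ}. The supertrace cancellation is that of Patodi \cite{P} and Getzler \cite{Ge}. A parametrix for the Witten Laplacian in the range $tT^2\le1$, with the associated local index formula, appears in \cite{DY}.

What we quote without proof is the material in Sections \ref{s21}--\ref{s23}, which is needed to state the theorem, and textbook analysis: elliptic estimates, the small time heat expansion and Mehler's formula.

Section \ref{s2} contains the definitions. In Section \ref{s3} we state the theorem and derive it from two intermediate results. Section \ref{s4} contains the local computations and Section \ref{s5} the parametrix. The intermediate results are proved in Sections \ref{s6} and \ref{s7}. Section \ref{s8} deduces the Burghelea-Haller conjecture.

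\section{The Milnor and Ray-Singer symmetric bilinear torsions}\label{s2}

Let $M$ be a closed oriented manifold of dimension $n\ge1$. Let $F$ be a flat complex vector bundle of rank $r$ over $M$, with a smooth nondegenerate symmetric bilinear form $b$, not necessarily parallel. Brackets of operators are supercommutators. We write $\Tr_s$ for the supertrace on forms and $\tr_s$ for the fibrewise supertrace. Positive constants $C,c$ may change from line to line, but do not depend on the parameters $t,T,u$ used below.

\subsection{The Thom-Smale complex}\label{s21}

Nondegenerate symmetric bilinear forms on the terms of a finite dimensional complex $E^*$ induce a form $b_E$ on the line
\[
\det E=\bigotimes_k(\det E^k)^{(-1)^k}\simeq\det H^*(E).
\]
Multiplying the Gram determinant of a fixed basis of $E^k$ by $z_k$ multiplies $b_E$ by $\prod_k z_k^{(-1)^k}$.

Let $f$ be a Morse function with critical set $B$, and let $X$ be its gradient for a metric $g$. As in \cite[Section 3.1]{SZ}, we suppose that $X$ satisfies the Smale transversality condition, and that around each $p\in B$ there are coordinates with
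\begin{equation}\label{morse}
g=\sum_i(dy^i)^2,\qquad f=f(p)-\frac12\sum_{i\le k}(y^i)^2+\frac12\sum_{i>k}(y^i)^2,\qquad k=\ind p .
\end{equation}
Orient the unstable cell $W^u(p)$ of $-X$ by $dy^1\cdots dy^k$, and trivialize $F$ over it by parallel transport. The Thom-Smale complex has terms $C^k=\bigoplus_{\ind p=k}F_p$. With the orthogonal sum of the forms $b_p$, it defines the \emph{Milnor symmetric bilinear torsion} $\bM$ on $\det H^*(C^*)$.

By Laudenbach \cite{L}, the $W^u(p)$ are the cells of a CW decomposition of $M$ and have finite volume. In particular, the closure of a cell meets no other cell of the same dimension, and
\begin{equation}\label{mass}
\Big|\int_{W^u(p)}w\Big|\le C\sup_{W^u(p)}|w|,\qquad w\in\Omega^{\ind p}(M,F).
\end{equation}
Moreover, integration over the cells is a quasi-isomorphism $P_\infty:\Omega^*(M,F)\to C^*$. We also write $P_\infty$ for the induced map on bilinear forms on the determinant lines.

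\subsection{The de Rham complex}\label{s22}

Let $h$ be any Riemannian metric, with volume form $dv$. Together with $b$ it gives a symmetric bilinear form $\langle\ ,\ \rangle$ on $\Omega^*(M,F)$. Let $\delta$ be the transpose of the differential $d$, and let $\Delta=[d,\delta]$.

We denote by $\nabla$ the flat connection, the Levi-Civita connection and their tensor products. Set
\[
\omega=b^{-1}\nabla b\in\Omega^1(M,\End F),\qquad\theta=\tr\omega .
\]
In a flat frame $\theta=d\log\det b$, so $\theta$ is closed. Let $e_i$ be a local oriented orthonormal frame, with dual frame $e^i$. Write $\ve_i=e^i\wedge$, $\iota_i=\iota_{e_i}$, $\nabla_i=\nabla_{e_i}$ and $\omega_i=\omega(e_i)$. Integration by parts gives
\begin{equation}\label{delta}
d=\sum_i\ve_i\nabla_i,\qquad\delta=\delta_0-\iota_\omega,\qquad\text{where}\quad\delta_0=-\sum_i\iota_i\nabla_i,\quad\iota_\omega=\sum_i\iota_i\omega_i .
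\end{equation}

The operator $\Delta$ has the principal symbol of the Hodge Laplacian. Its spectrum is discrete and lies in a region $\operatorname{Re}\lambda\ge c|\lambda|-C$, locally uniformly in $(h,b)$. Let $\Pi$ be its spectral projection for a disc $|\lambda|\le\lambda_0$. Then $\Pi$ is symmetric and commutes with $d$ and $\delta$. Its image $E$ is a finite dimensional subcomplex which computes $H^*(M,F)$, and $\langle\ ,\ \rangle$ is nondegenerate on $E$. The \emph{Ray-Singer symmetric bilinear torsion} is
\[
\bRS=b_E\cdot\prod_k\det\big(\Delta|_{\Omega^k\cap\ker\Pi}\big)^{(-1)^kk},
\]
with zeta regularized determinants. It does not depend on $\lambda_0$. For these facts see \cite[Propositions 4.1 and 4.7]{BH1}.

Let $N$ be the form degree and $\bN=N-n/2$. If the eigenvalues outside the disc have positive real part, then
\begin{equation}\label{zeta}
\bRS=b_E\,e^{-\zeta'(0)},\qquad\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Tr_s\big[\bN e^{-t\Delta}(1-\Pi)\big]dt .
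\end{equation}
We could replace $N$ by $\bN$ here because $\Tr_s[e^{-t\Delta}(1-\Pi)]$ is constant in $t$ and tends to $0$ at infinity.

\subsection{The Mathai-Quillen current}\label{s23}

We use the conventions of \cite[Chapter 3]{BZ1}. Let $\hat e^i$ be a second set of exterior generators, anticommuting with the $e^i$. The Berezin integral $\int^B$ sends $w\,\hat e^1\cdots\hat e^n$ to $(-1)^{n(n+1)/2}\pi^{-n/2}w$, and kills terms of lower degree in the $\hat e^i$. Put $R_{ijkl}=h(e_k,R(e_i,e_j)e_l)$. For a vector field $Y=\sum Y_ie_i$, put
\[
\widehat Y=\sum Y_i\hat e^i,\qquad\nabla\widehat Y=\sum e^i\,\widehat{\nabla_iY},\qquad\widehat R=\frac14\sum R_{ijkl}\,e^ie^j\hat e^k\hat e^l,
\]
\[
\cB_\tau=\frac12\widehat R+\tau\nabla\widehat Y+\tau^2|Y|^2,\qquad\beta_\tau=\int^B\widehat Ye^{-\cB_\tau}.
\]
The Euler form of $h$ is $e(h)=\int^Be^{-\cB_0}$. The Mathai-Quillen current $\psi$ of $h$ is smooth on $TM$ off the zero section, and wherever $Y\ne0$,
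\begin{equation}\label{psi}
Y^*\psi=\int_0^\infty\beta_\tau\,d\tau .
\end{equation}
Off the zero section, $d\psi$ is the pull-back of $e(h)$. The form $X^*\psi$ is integrable on $M$, and for every smooth function $\phi$,
\begin{equation}\label{dpsi}
-\int_Md\phi\wedge X^*\psi=\int_M\phi\,e(h)-\sum_{p\in B}(-1)^{\ind p}\phi(p).
\end{equation}
See \cite{MQ} and \cite[Theorem 3.7 and Remark 3.8]{BZ1}.

\subsection{Two anomaly formulas}

We need only the following cases of the anomaly formula of \cite[Theorem 4.2]{BH1}. A proof is included in Section \ref{s43}.

\begin{prop}\label{anomaly}
Let $(h,b)$ depend smoothly on a real parameter, and denote the derivative by a dot.

{\rm(i)} If $h$ is fixed, then $(\log\bRS)^{\textstyle\cdot}=\int_M\tr(b^{-1}\dot b)\,e(h)$.

{\rm(ii)} If $b$ is fixed and parallel near the support of $\dot h$, then $(\log\bRS)^{\textstyle\cdot}=0$.
\end{prop}

\section{Comparison of the two torsions}\label{s3}

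\subsection{The theorem of Su and Zhang}

\begin{thm}\label{main}
For every metric $h$ and every nondegenerate symmetric bilinear form $b$,
\begin{equation}\label{eqmain}
\frac{P_\infty(\bRS)}{\bM}=\exp\Big(-\int_M\theta\wedge X^*\psi\Big).
\end{equation}
\end{thm}

\subsection{Two intermediate results}\label{s32}

From now on $Y$ is the gradient of $f$ for $h$, and $\cB_\tau,\beta_\tau$ are formed with this $Y$. For $T\in\mathbf R$ and $u\in[0,1]$, set
\begin{equation}\label{family}
d_T=d+T\,df\wedge,\qquad\Delta_{T,u}=[d_T,\ \delta_0+T\iota_Y-u\,\iota_\omega],\qquad\Delta_T=\Delta_{T,1}.
\end{equation}
Since $d_T^2=0$, every $\Delta_{T,u}$ commutes with $d_T$. In a flat frame, $\Delta_{T,0}$ is the direct sum of $r$ copies of the Witten Laplacian on scalar forms. At the other end, multiplication by $e^{Tf}$ carries $d_T$, $\Delta_T$ and $\langle\ ,\ \rangle$ to the differential, Laplacian and bilinear form belonging to $(h,e^{-2Tf}b)$.

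Let $\Pi_T$ be the spectral projection of $\Delta_T$ for $|\lambda|\le1$, with image $E_T$. Let $P_T=P_\infty e^{Tf}:(E_T,d_T)\to C^*$. Put
\[
\kappa_p=r(-1)^{\ind p}\Big(\ind p-\frac n2\Big),\qquad\kappa=\sum_{p\in B}\kappa_p,\qquad\tau=\sqrt t\,T .
\]
In the next two theorems we assume that
\begin{equation}\label{normal}
h=g\quad\text{and}\quad\nabla b=0\quad\text{near }B .
\end{equation}

\begin{thm}\label{small}
For large $T$, the eigenvalues of $\Delta_T$ outside the unit disc have positive real part. As $T\to+\infty$,
\begin{gather}
\Tr_s\big[\bN e^{-t\Delta_T}\Pi_T\big]=\kappa+O(t/T)\quad\text{uniformly for }0<t\le2,\label{sm1}\\
\int_2^\infty\big|\Tr_s\big[\bN e^{-t\Delta_T}(1-\Pi_T)\big]\big|\frac{dt}t\longrightarrow0,\label{sm2}\\
\frac{P_T(b_{E_T})}{\bM}=\Big(\frac T\pi\Big)^\kappa\exp\Big(-2rT\sum_{p\in B}(-1)^{\ind p}f(p)\Big)(1+o(1)).\label{sm3}
\end{gather}
\end{thm}

\begin{thm}\label{trace}
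There is a function $\Phi$ of one variable, with $\tau^2\Phi(\tau)$ smooth on $[0,\infty)$ and $\Phi(\tau)=O(e^{-c\tau^2})$ at infinity, such that uniformly for $0<t\le2$ and $T\ge1$,
\[
\Tr_s\big[\bN e^{-t\Delta_T}\big]=\kappa\coth(tT)+T\Phi(\tau)+\frac\tau2\int_M\theta\wedge\beta_\tau+O\Big(\sqrt t\,e^{-c\tau^2}+\frac tT\Big).
\]
\end{thm}

We shall not need to compute $\Phi$.

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1. Reduction to \eqref{normal}.} Deform $b$, and put $\phi=\tr(b^{-1}\dot b)$. Then $\dot\theta=d\phi$ and $(\log\bM)^{\textstyle\cdot}=\sum_p(-1)^{\ind p}\phi(p)$. By Proposition \ref{anomaly}(i) and \eqref{dpsi}, the two sides of \eqref{eqmain} have the same logarithmic derivative.

In a flat frame around $p\in B$, use the deformation $b\big((1-v\chi(y))y\big)$, $0\le v\le1$, where $\chi$ is a cutoff equal to $1$ near $p$. We may thus assume that $b$ is parallel on a neighbourhood $U$ of $B$. Next deform $h$ inside $U$ until it equals $g$ near $B$. The left side of \eqref{eqmain} does not change, by Proposition \ref{anomaly}(ii). Nor does the right side, since $\theta=0$ on $U$. So we may assume \eqref{normal}.

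On $M\setminus B$ the fields $X$ and $Y$ are joined by a segment of nowhere vanishing fields, because $df$ is positive on both. As $d\psi$ is pulled back from $M$, the form $X^*\psi-Y^*\psi$ is exact on $M\setminus B$. Since $\theta$ is closed and vanishes near $B$,
\begin{equation}\label{XY}
\int_M\theta\wedge X^*\psi=\int_M\theta\wedge Y^*\psi=\int_0^\infty d\tau\int_M\theta\wedge\beta_\tau .
\end{equation}

\emph{Step 2. The determinant.} For large $T$ and all $t>0$, define $\rho_T(t)$ by
\begin{equation}\label{split}
\Tr_s\big[\bN e^{-t\Delta_T}(1-\Pi_T)\big]=\kappa(\coth(tT)-1)+T\Phi(\tau)+\frac\tau2\int_M\theta\wedge\beta_\tau+\rho_T(t).
\end{equation}
Note that $\int_M\theta\wedge\beta_\tau=O(e^{-c\tau^2})$, since $Y\ne0$ on the support of $\theta$. We claim that $\int_0^\infty|\rho_T|\,dt/t\to0$. The integral over $(0,2]$ is $O(1/T)$ by \eqref{sm1} and Theorem \ref{trace}. Over $[2,\infty)$, the first three terms on the right of \eqref{split} have exponentially small integrals, and \eqref{sm2} applies to the left side.

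Let $\zeta_T$ be the zeta function \eqref{zeta} of $\Delta_T$, with $\lambda_0=1$. We compute the contribution of each term of \eqref{split}.
\begin{itemize}
\item Since $\coth x-1=2\sum_{j\ge1}e^{-2jx}$, the first term contributes $2\kappa(2T)^{-s}\zeta_{\rm R}(s)$ to $\zeta_T(s)$, where $\zeta_{\rm R}$ is Riemann's zeta function. As $\zeta_{\rm R}(0)=-\frac12$ and $\zeta_{\rm R}'(0)=-\frac12\log2\pi$, its derivative at $0$ is $\kappa\log(T/\pi)$.
\item The second contributes $T^{1-2s}$ times a function of $s$ alone, holomorphic at $0$.
\item The last two contribute their integrals against $dt/t=2\,d\tau/\tau$ to $\zeta_T'(0)$.
\end{itemize}
By \eqref{XY}, there are therefore constants $z_1,z_2\in\mathbf C$ with
\begin{equation}\label{zetaT}
\zeta_T'(0)=\kappa\log\frac T\pi+\int_M\theta\wedge X^*\psi+z_1T+z_2T\log T+o(1).
\end{equation}

\emph{Step 3. Conclusion.} Apply \eqref{zeta} to $e^{-2Tf}b$ and use Proposition \ref{anomaly}(i). This gives
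\[
P_\infty(\bRS)\exp\Big(-2rT\int_Mf\,e(h)\Big)=P_T(b_{E_T})\,e^{-\zeta_T'(0)}.
\]
Insert \eqref{sm3} and \eqref{zetaT}. The powers of $T/\pi$ cancel, and for some $z_3\in\mathbf C$,
\[
\frac{P_\infty(\bRS)}{\bM}\exp\Big(\int_M\theta\wedge X^*\psi\Big)=\exp\big(z_3T-z_2T\log T\big)(1+o(1)).
\]
The left side is a nonzero constant. A continuous function of $T$ whose exponential has a nonzero limit must itself converge. Hence $z_2=z_3=0$, and the constant is $1$. \qed

\section{Heat symbols and their supertraces}\label{s4}

This section is local until Section \ref{s43}, and it does not use \eqref{normal}.

\subsection{The symbols}

Let $f_{ij}$ be the Hessian of $f$. From \eqref{delta} and \eqref{family} we get the Weitzenb\"ock formula
\begin{equation}\label{weitz}
\Delta_{T,u}=-\tr\nabla^2+\mathcal R+T\mathcal H+T^2|Y|^2-u\Big(\sum_i\omega_i(\nabla_i+TY_i)+\sum_{i,j}\ve_i\iota_j(\nabla_i\omega)(e_j)\Big),
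\end{equation}
\[
\mathcal R=-\sum R_{ijkl}\,\ve_i\iota_j\ve_k\iota_l,\qquad\mathcal H=\sum f_{ij}(\ve_i\iota_j-\iota_j\ve_i).
\]
Work in a coordinate chart, with the frame $e_i$ and a flat frame of $F$. Then $\nabla_i=e_i+\Gamma_i$, where $\Gamma_i$ is a linear combination of the $\ve_k\iota_l$. For a covector $\xi$ put $\xi_i=\xi(e_i)$, and write
\[
e^{-\ii x\cdot\xi}\,\Delta_{T,u}\,e^{\ii x\cdot\xi}=H_0+H_1+H_2,\qquad H_0=|\xi|^2+T^2|Y|^2,
\]
where $H_k$ is a differential operator in $x$, homogeneous of degree $2-k$ in $(\xi,T)$.

A \emph{symbol of weight $j$} is $e^{-tH_0}$ times a polynomial in $(t,\xi,T)$ whose monomials $t^l(\xi,T)^\nu$ all satisfy $2l-|\nu|=j$. Its coefficients are matrices depending smoothly on $(x,u)$. Differentiation in $x$ preserves the weight, and differentiation in $\xi$ raises it by one. If $a$ has weight $j$, then
\begin{equation}\label{I}
I(a):=(2\pi)^{-n}\int a\,d\xi_1\cdots d\xi_n=t^{(j-n)/2}e^{-\tau^2|Y|^2}\times(\text{a polynomial in }\tau),
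\end{equation}
and $I(a)$ has parity $(-1)^j$ in $T$.

Put $a_{-1}=0$ and $a_0=e^{-tH_0}$. For $j\ge1$, define $a_j$ by
\begin{equation}\label{rec}
(\partial_t+H_0)a_j+H_1a_{j-1}+H_2a_{j-2}=0,\qquad a_j|_{t=0}=0 .
\end{equation}
Integrating in $t$, one sees by induction that $a_j$ has weight $j$. Applying $-\iota_\omega d_T$ to $e^{\ii x\cdot\xi}\sum a_j$ produces the symbols
\begin{equation}\label{q}
q_j=-\iota_\omega\Big(\sum_k\ve_k(\ii\xi_k+TY_k)\,a_j+d\,a_{j-1}\Big),
\end{equation}
and $q_j$ has weight $j-1$.

\subsection{The cancellation}

\begin{lemma}\label{local}
The following hold at every point of the chart, for all $u$.

{\rm(a)} If $A\in\End F$, then $\tr_s[AI(a_n)]\,dv=\tr(A)\int^Be^{-\cB_\tau}$.

{\rm(b)} $\tr_sI(q_j)=0$ for $j<n-1$, and $t\,\tr_sI(q_{n-1})\,dv=\frac\tau2\,\theta\wedge\beta_\tau$.

{\rm(c)} Let $A=\sum A_{ij}(\ve_i\iota_j-\iota_j\ve_i)$ with scalars $A_{ij}=A_{ji}$; for example $A=\bN$. If $u\omega=0$ near the point, then $\tr_s[AI(a_j)]=0$ for $j<n-1$ and for $j=n$.
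\end{lemma}

\begin{proof}
Let $\cA_j$ be the span, over $\End F$, of the products of at most $j$ operators $\ve_k\iota_l$. The monomials $\ve_I\iota_J$ with $|I|=|J|\le j$ form a basis of it over $\End F$. Keeping those with $|I|=j$ defines maps $\sigma_j$ on $\cA_j$ which vanish on $\cA_{j-1}$ and satisfy
\[
\sigma_1(\ve_k\iota_l)=e^l\hat e^k,\qquad\sigma_{i+j}(SS')=\sigma_i(S)\sigma_j(S').
\]
The elements $e^l\hat e^k$ commute with each other. Among the basic monomials only the one with $|I|=n$ has nonzero supertrace, and $\prod_i\ve_i\iota_i$ has supertrace $(-1)^n$ on scalar forms. Hence
\begin{equation}\label{str}
\tr_s=0\ \text{ on }\cA_{n-1},\qquad\tr_s[S]\,dv=\pi^{n/2}\int^B\tr_F\sigma_n(S)\ \text{ on }\cA_n .
\end{equation}

By \eqref{weitz}, $H_1$ is multiplication by $-2\ii\sum\xi_i\Gamma_i+T\mathcal H$, up to an operator with coefficients in $\cA_0$. Likewise $H_2$ is multiplication by $-\sum\Gamma_i^2+\mathcal R$, up to an operator with coefficients in $\cA_1$. All terms containing $\omega$ belong to these remainders. By \eqref{rec} and \eqref{q}, it follows that $a_j\in\cA_j$ and $q_j\in\cA_{j+1}$. With \eqref{str}, this proves the assertions for $j<n-1$.

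Put $\gamma_i=\sigma_1(\Gamma_i)$. We have $\sigma_1(\mathcal H)=2\nabla\widehat Y$. The Bianchi identity $R_{ijkl}-R_{kjil}=R_{ikjl}$ gives
\[
\sigma_2(\mathcal R)=\sum R_{ijkl}\,e^ie^k\hat e^j\hat e^l=2\widehat R .
\]
Applying $\sigma_j$ to \eqref{rec} and summing, we get a linear equation in $t$ with constant commuting coefficients. Solving it, and then using \eqref{q}, we find
\begin{align*}
\sum_j\sigma_j(a_j)&=\exp\Big(-t\Big(\sum_i(\xi_i-\ii\gamma_i)^2+2\widehat R+2T\nabla\widehat Y+T^2|Y|^2\Big)\Big),\\
\sum_j\sigma_{j+1}(q_j)&=\omega\sum_k\hat e^k\big(\ii(\xi_k-\ii\gamma_k)+TY_k\big)\sum_j\sigma_j(a_j).
\end{align*}
By Taylor's formula, the integrals over $\xi$ are invariant under translation by the nilpotent elements $\ii\gamma_i$. So we may set $\gamma_i=0$, and the term odd in $\xi$ then drops out. If $(\ )_j$ denotes the part of degree $j$ in the $e^i$, the result is
\[
\sigma_j(I(a_j))=\pi^{-n/2}(4t)^{(j-n)/2}\big(e^{-\cB_\tau}\big)_j,\qquad\sigma_{j+1}(I(q_j))=T\,\omega\,\widehat Y\,\sigma_j(I(a_j)).
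\]
Now \eqref{str} gives (a), and also (b) because $tT(4t)^{-1/2}=\tau/2$.

It remains to prove (c) for $j=n$. The Hodge star $*$ is a constant matrix in our frame, and $*\ve_i\iota_j*^{-1}=\iota_i\ve_j$. So conjugation by $*$ changes the signs of $A$ and $\mathcal H$, and it fixes the Hodge Laplacian. As $u\omega=0$, it therefore changes $T$ to $-T$ in \eqref{weitz} and \eqref{rec}. Thus it multiplies $I(a_n)$ by $(-1)^n$, and $AI(a_n)$ by $(-1)^{n+1}$. But it multiplies the supertrace of any degree preserving matrix by $(-1)^n$. Hence $\tr_s[AI(a_n)]=0$.
\end{proof}

We record one global identity. Let $S$ be a differential operator of degree $-1$, and let $K$ be a smoothing operator of degree $0$ commuting with $d_T$. Since $[\bN,d_T]=d_T$ and $\Tr_s$ kills supercommutators,
\begin{equation}\label{removeN}
\Tr_s\big[\bN[d_T,S]K\big]=\Tr_s[d_TSK]=-\Tr_s[Sd_TK].
\end{equation}

\subsection{Proof of Proposition \ref{anomaly}}\label{s43}

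This is the usual variation argument of \cite{RS,BH1}. The derivative of $\langle\ ,\ \rangle$ is $\langle A\,\cdot,\cdot\rangle$, where $A=b^{-1}\dot b$ in case (i) and $A=-\frac12\sum\dot h(e_i,e_j)(\ve_i\iota_j-\iota_j\ve_i)$ in case (ii). Consequently $\dot\delta=[\delta,A]$.

Locally in the parameter, fix $\lambda_0$ so large that \eqref{zeta} applies, with no eigenvalue on $|\lambda|=\lambda_0$. The operator $\dot\Pi$ interchanges $E$ and $\ker\Pi$. So Duhamel's formula and \eqref{removeN} give, for $K=e^{-t\Delta}(1-\Pi)$,
\[
\Tr_s[\bN K]^{\textstyle\cdot}=-t\Tr_s\big[\bN[d,\dot\delta]K\big]=-t\Tr_s\big[d[\delta,A]K\big]=-t\Tr_s[A\Delta K]=t\,\partial_t\Tr_s[AK].
\]
Integrating by parts in \eqref{zeta}, we see that $-\dot\zeta'(0)$ is the constant term of $\Tr_s[AK]$ as $t\to0$.

The projections $\Pi$ identify the nearby complexes $E$, and induce the identity on $H^*(M,F)$. Since $\dot\Pi E$ is orthogonal to $E$, we get $(\log b_E)^{\textstyle\cdot}=\Tr_s[A\Pi]$. Altogether, $(\log\bRS)^{\textstyle\cdot}$ is the constant term of $\Tr_s[Ae^{-t\Delta}]$.

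The classical small time expansion of the heat kernel, which is smooth in parameters \cite{Gi,Gr}, is $e^{-t\Delta}(x,x)\sim\sum_jI(a_j)$ with $T=0$ and $u=1$. The constant term is therefore $\int_M\tr_s[AI(a_n)]\,dv$. Apply Lemma \ref{local}(a) in case (i), and Lemma \ref{local}(c) in case (ii). \qed

\section{A parametrix uniform in $T$}\label{s5}

In Sections \ref{s5}--\ref{s7} we assume \eqref{normal}, and take $T\ge1$ and $u\in[0,1]$. Fix a Hermitian metric on $F$. It gives an $L^2$ product $(\ ,\ )$, and we write $\|\ \|_l$ for Sobolev norms.

\begin{lemma}\label{apriori}
For $0\le t\le2$, $l\in\mathbf N$ and $w\in\Omega^*(M,F)$,
\begin{equation}\label{sob}
\|w\|_{2l}\le C_l\sum_{i=0}^lT^{2(l-i)}\|\Delta_{T,u}^iw\|_0,\qquad\|e^{-t\Delta_{T,u}}w\|_{2l}\le C_lT^{2l}\|w\|_{2l}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\Delta_{T,u}-\Delta_{0,u}$ has order zero, and its coefficients are $O(T^2)$ with all derivatives. The elliptic estimate thus gives $\|w\|_{l+2}\le C_l(\|\Delta_{T,u}w\|_l+T^2\|w\|_l)$. The first inequality follows by induction.

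For $u=0$ and $u=1$, the operator $\delta_0+T\iota_Y-u\iota_\omega$ has square zero. Hence $\Delta_{T,u}=(D+V)^2$, where $D=d_T+d_T^*$ is self-adjoint and $V$ is a bundle map independent of $T$. Therefore
\[
\operatorname{Re}(\Delta_{T,u}w,w)=\operatorname{Re}\big((D+V)w,(D+V^*)w\big)\ge-2\|V\|^2\|w\|_0^2 .
\]
As $\Delta_{T,u}$ is affine in $u$, such a bound holds for all $u\in[0,1]$. So $e^{-t\Delta_{T,u}}$ is uniformly bounded on $L^2$ for $t\le2$. It commutes with $\Delta_{T,u}$, and $\|\Delta_{T,u}^iw\|_0\le C_lT^{2i}\|w\|_{2l}$ for $i\le l$. The second inequality now follows from the first.
\end{proof}

For $p\in B$, choose disjoint balls $U_p$ in the coordinates \eqref{morse}, on which $h=g$ and $\omega=0$. By Section \ref{s21} we may take them so small that $W^u(p)\cap U_p$ is the coordinate disc, and no other cell of the same dimension meets $U_p$. Complete them to a finite cover $\{U_\alpha\}$ by charts whose closures miss $B$; we call the added charts \emph{regular}. Let $\{\chi_\alpha\}$ be a subordinate partition of unity, so that $\chi_p=1$ near $p$. Choose $\tilde\chi_\alpha\in C_c^\infty(U_\alpha)$ equal to $1$ near the support of $\chi_\alpha$.

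On $U_p$, with $k=\ind p$, formula \eqref{weitz} reads
\[
\Delta_{T,u}=-\sum_i\partial_i^2+T^2|y|^2-nT+2TN_p,\qquad N_p=\sum_{i\le k}\iota_i\ve_i+\sum_{i>k}\ve_i\iota_i .
\]
The eigenvalues of $N_p$ are $0,\dots,n$, and its kernel is $dy^1\cdots dy^k\otimes F_p$. By Mehler's formula, the heat kernel of this operator on $\mathbf R^n$ is
\begin{equation}\label{mehler}
K^p_t(x,y)=\Big(\frac T{\pi(1-e^{-4tT})}\Big)^{n/2}e^{-\frac T4\coth(tT)|x-y|^2-\frac T4\tanh(tT)|x+y|^2}\,e^{-2tTN_p}.
\end{equation}
On a regular chart, fix an integer $m>n$ and let $K^\alpha_t$ be the operator whose kernel with respect to $dy$ is
\[
(2\pi)^{-n}\int e^{\ii(x-y)\cdot\xi}\sum_{j=0}^ma_j(t,x,\xi,T)\,d\xi .
\]
With respect to $dv$, its value on the diagonal is $\sum_{j\le m}I(a_j)$. Finally, set $K_t=\sum_\alpha\tilde\chi_\alpha K^\alpha_t\chi_\alpha$, the sum being over all charts.

\begin{prop}\label{param}
Given $L>0$, if $m$ is large enough, then for $0<t\le2$,
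\[
\sup_{y\in M}\big\|(e^{-t\Delta_{T,u}}-K_t)(\cdot,y)\big\|_{C^1}\le CtT^{-L}.
\]
\end{prop}

\begin{proof}
Put
\[
Z_t=(\partial_t+\Delta_{T,u})K_t=\sum_\alpha\tilde\chi_\alpha\big((\partial_t+\Delta_{T,u})K^\alpha_t\big)\chi_\alpha+\sum_\alpha[\Delta_{T,u},\tilde\chi_\alpha]K^\alpha_t\chi_\alpha .
\]
The commutators are first order operators independent of $T$, and the kernels in the second sum are supported in $|x-y|\ge c$. We claim that for any $l$ and $L'$, if $m$ is large, the $C^l$ norm of $Z_t(\cdot,y)$ is $O(T^{-L'})$ uniformly in $t$ and $y$.

On a regular chart, $H_0\ge c(|\xi|^2+T^2)$ over the support of $\tilde\chi_\alpha$. There a symbol of weight $j$ is $O((|\xi|^2+T^2)^{-j/2})$ uniformly in $t$. So if $j>n+l$, its kernel has $C^l$ norm $O(T^{n+l-j})$. By \eqref{rec}, the symbol in the first sum is $H_1a_m+H_2a_{m-1}+H_2a_m$, whose terms have weight at least $m-1$. In the second sum we can integrate by parts in $\xi$, which raises the weight as much as we please.

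On $U_p$ the term in the first sum is zero. For $|x-y|\ge c$, each derivative of \eqref{mehler} is bounded by a power of $T\coth(tT)$ times $e^{-cT\coth(tT)}$. Since $\coth\ge1$, it is $O(e^{-cT})$. This proves the claim.

For smooth $w$ we have $K_tw\to w$ as $t\to0$, so Duhamel's formula gives
\[
(K_t-e^{-t\Delta_{T,u}})(\cdot,y)=\int_0^te^{-(t-s)\Delta_{T,u}}Z_s(\cdot,y)\,ds .
\]
Choose $2l>n/2+1$ and $L'=L+2l$, and apply \eqref{sob} and the Sobolev embedding.
\end{proof}

\section{Proof of Theorem \ref{small}}\label{s6}

Here $O(T^{-\infty})$ means $O(T^{-L})$ for every $L$. Let $\varphi_p$ be the positive multiple of $\chi_pe^{-T|y|^2/2}$ with $\int\varphi_p^2\,dy=1$. The multiple is $(T/\pi)^{n/4}(1+O(e^{-cT}))$. Define $J:C^*\to\Omega^*(M,F)$ by
\[
Jv=\varphi_p\,dy^1\cdots dy^k\otimes v,\qquad v\in F_p,\quad k=\ind p,
\]
and let $J^\#$ be its transpose for the bilinear forms. Then $J$ and $J^\#$ are uniformly bounded and $J^\#J=1$. So $Q=JJ^\#$ is a uniformly bounded projection of fixed finite rank. The Gaussian form is killed by the operator on $U_p$, and is exponentially small where $\chi_p$ is not constant. Hence
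\begin{equation}\label{quasi}
\|\Delta_T^iJ\|=O(e^{-cT}),\qquad i\ge1 .
\end{equation}

Take $t=1$ in Proposition \ref{param}. The regular charts contribute $O(e^{-cT^2})$ to the kernel of $K_1$. By \eqref{mehler}, the chart $U_p$ contributes $\varphi_p(x)\varphi_p(y)$ times the projection onto $\ker N_p$, up to $O(e^{-cT})$. Therefore, in the Hilbert-Schmidt norm,
\begin{equation}\label{HS}
e^{-\Delta_T}=Q+O(T^{-\infty}).
\end{equation}

Let $\Pi$ be the Riesz projection of $e^{-\Delta_T}$ for the circle $|z-1|=\frac12$. The resolvent of $Q$ is uniformly bounded on this circle. So for large $T$ the projection $\Pi$ is defined, and $\|\Pi-Q\|=O(T^{-\infty})$. It commutes with $\Delta_T$ and $N$, and its image consists of smooth forms. It follows that $\Pi J$ is a graded isomorphism from $C^*$ onto this image, with uniformly bounded inverse, and that $\|\Pi J-J\|=O(T^{-\infty})$. By \eqref{quasi} and \eqref{HS},
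\[
\|\Delta_T\Pi\|=O(e^{-cT}),\qquad e^{-\Delta_T}(1-\Pi)=(e^{-\Delta_T}-Q)(1-\Pi)+Q(Q-\Pi)=O(T^{-\infty}),
\]
the latter in the Hilbert-Schmidt norm.

Thus the eigenvalues of $\Delta_T$ on the image of $\Pi$ tend to $0$, and the real parts of all the others tend uniformly to $+\infty$. In particular $\Pi=\Pi_T$ for large $T$. Since $\Tr_s[\bN\Pi]=\kappa$, we obtain \eqref{sm1}. For $j\le t<j+1$ with an integer $j\ge2$, write
\[
e^{-t\Delta_T}(1-\Pi)=e^{-(t-j)\Delta_T}\big(e^{-\Delta_T}(1-\Pi)\big)^j .
\]
For large $T$ its trace norm is at most $CT^{-j}$, which gives \eqref{sm2}.

To prove \eqref{sm3}, apply the first inequality in \eqref{sob} to $(\Pi-1)Jv$. As $\Delta_T$ commutes with $\Pi$, \eqref{quasi} and the Sobolev embedding show that
\begin{equation}\label{sup}
\sup_M|\Pi Jv-Jv|=O(T^{-\infty})|v| .
\end{equation}
By the choice of the balls $U_p$, the map $P_\infty e^{Tf}J$ acts on $F_p$ as the scalar
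\[
\int_{\mathbf R^k}e^{Tf(p)-T|y|^2/2}\varphi_p\,dy^1\cdots dy^k=e^{Tf(p)}\Big(\frac T\pi\Big)^{\frac n4-\frac k2}(1+O(e^{-cT})).
\]
On $W^u(p)$ we have $f\le f(p)$. So by \eqref{mass} and \eqref{sup}, the $F_p$ component of $P_\infty e^{Tf}(\Pi J-J)$ is $e^{Tf(p)}O(T^{-\infty})$. Consequently
\[
P_T\Pi J=D_T\,(1+o(1)),\qquad D_T|_{F_p}=e^{Tf(p)}(T/\pi)^{\frac n4-\frac12\ind p}.
\]
In particular $P_T$ is an isomorphism of complexes for large $T$. The map $\Pi J$ preserves the bilinear forms up to $o(1)$, because $J$ preserves them exactly. Comparing Gram determinants, we get
\[
\frac{P_T(b_{E_T})}{\bM}=(1+o(1))\prod_k\det(D_T|_{C^k})^{-2(-1)^k},
\]
which is \eqref{sm3}. \qed

\section{Proof of Theorem \ref{trace}}\label{s7}

Put $\Theta_u=\Tr_s[\bN e^{-t\Delta_{T,u}}]$. We write $\equiv$ for equality up to $O(\sqrt t\,e^{-c\tau^2}+t/T)$, uniformly in $0<t\le2$, $T\ge1$ and $u$. We use Proposition \ref{param} with $L=2$. By \eqref{I}, on the support of $\chi_\alpha$ in a regular chart, $I(a)\equiv0$ whenever $a$ has weight greater than $n$.

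\emph{Step 1. From $u=0$ to $u=1$.} We have $\partial_u\Delta_{T,u}=-[d_T,\iota_\omega]$, and $e^{-t\Delta_{T,u}}$ commutes with $d_T$. Duhamel's formula and \eqref{removeN} give
\[
\partial_u\Theta_u=t\Tr_s\big[\bN[d_T,\iota_\omega]e^{-t\Delta_{T,u}}\big]=-t\Tr_s\big[\iota_\omega d_Te^{-t\Delta_{T,u}}\big]\equiv-t\Tr_s[\iota_\omega d_TK_t].
\]
The balls $U_p$ contribute nothing, since $\omega$ vanishes there. A regular chart contributes
\[
\sum_{j\le m+1}\int\chi_\alpha\,\tr_sI(tq_j)\,dv,
\]
where $a_{m+1}$ is replaced by $0$ in $q_{m+1}$. The symbol $tq_j$ has weight $j+1$, so the terms with $j\ge n$ are negligible. The others are given by Lemma \ref{local}(b). Integrating over $u$, we obtain
\begin{equation}\label{step1}
\Theta_1\equiv\Theta_0+\frac\tau2\int_M\theta\wedge\beta_\tau .
\end{equation}

\emph{Step 2. The regular charts for $u=0$.} We have $\Theta_0\equiv\Tr_s[\bN K_t]$. By Lemma \ref{local}(c), the only term from a regular chart that is not negligible is the one with $j=n-1$. By \eqref{I}, these terms add up to
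\[
t^{-1/2}\Psi(\tau)=T\,\tau^{-1}\Psi(\tau),
\]
where $\Psi$ is smooth on $[0,\infty)$ and is $O(e^{-c\tau^2})$.

\emph{Step 3. The critical points.} Put $z=e^{-2tT}$ and $k=\ind p$. Write $\Lambda\mathbf R^n$ as the product of $n$ copies of $\Lambda\mathbf R$. In the $i$-th factor, $z^{N_p}$ has supertrace $z-1$ if $i\le k$ and $1-z$ if $i>k$. Its product with $\ve_i\iota_i-\frac12$ has supertrace $-(1+z)/2$ in both cases. Hence
\[
\tr_s[\bN z^{N_p}]=\kappa_p(1-z)^n\coth(tT).
\]
With $\mu=T\tanh(tT)$, formula \eqref{mehler} then gives
\[
\tr_s[\bN K^p_t(y,y)]=\kappa_p\coth(tT)\,(\mu/\pi)^{n/2}e^{-\mu|y|^2}.
\]
So the contribution of $U_p$ to $\Tr_s[\bN K_t]$ is exactly $\kappa_p\big(\coth(tT)-TG_p(\mu)\big)$, where
\[
G_p(\mu)=\frac1\mu\Big(\frac\mu\pi\Big)^{n/2}\int_{\mathbf R^n}(1-\chi_p)e^{-\mu|y|^2}dy .
\]
Since $\chi_p=1$ near $0$, we have $|G_p(\mu)|+\mu|G_p'(\mu)|\le C\mu^{-1}e^{-c\mu}$ for all $\mu>0$. Since $\chi_p$ has compact support, $\tau^2G_p(\tau^2)$ is smooth on $[0,\infty)$.

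We may replace $\mu$ by $\tau^2$. Indeed, if $tT\le1$, then $\tau^2/2\le\mu\le\tau^2$ and $\tau^2-\mu\le\tau^6/(3T^2)$, so
\[
T|G_p(\mu)-G_p(\tau^2)|\le C\,\frac{\tau^2}T\,e^{-c\tau^2}=C\sqrt t\,\tau e^{-c\tau^2}\equiv0 .
\]
If $tT\ge1$, then $\mu$ and $\tau^2$ are at least $T/2$, and both $TG_p(\mu)$ and $TG_p(\tau^2)$ are $O(e^{-cT})=O(t/T)$. Therefore
\[
\Theta_0\equiv\kappa\coth(tT)+T\Phi(\tau),\qquad\Phi(\tau)=\frac{\Psi(\tau)}\tau-\sum_{p\in B}\kappa_pG_p(\tau^2).
\]
This $\Phi$ has the stated properties, and \eqref{step1} completes the proof. \qed

\section{The Burghelea-Haller conjecture}\label{s8}

We close with the application made in \cite[Section 10]{SZ}. Suppose that $M$ is connected and has Euler characteristic zero. Choose paths $\ell_p$ from a base point $x_0$ to the critical points, and put $\ell=\sum_p(-1)^{\ind p}\ell_p$. The pair $(X,\ell)$ represents an Euler structure.

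The Milnor-Turaev torsion $\mathcal T^{\rm comb}$ of this Euler structure is defined like $\bM$, with each $b_p$ replaced by the parallel transport of $b_{x_0}$ along $\ell_p$. Since $\theta=d\log\det b$ in a flat frame,
\begin{equation}\label{comb}
\mathcal T^{\rm comb}=\bM\exp\Big(-\int_\ell\theta\Big).
\end{equation}

Let $\alpha\in\Omega^{n-1}(M)$ satisfy $d\alpha=e(h)$. The coEuler structure $(h,\alpha)$ is dual to $(X,\ell)$ if
\begin{equation}\label{dual}
\int_M\eta\wedge(X^*\psi-\alpha)=\int_\ell\eta
\end{equation}
for every closed one-form $\eta$ vanishing near $B$. The Burghelea-Haller torsion is $\mathcal T^{\rm an}=\bRS\exp(\int_M\theta\wedge\alpha)$.

\begin{cor}[{\cite[Conjecture 5.1]{BH1}, \cite[Theorem 10.2]{SZ}}]
If $(h,\alpha)$ is dual to $(X,\ell)$, then $P_\infty(\mathcal T^{\rm an})=\mathcal T^{\rm comb}$.
\end{cor}

\begin{proof}
By \eqref{dpsi}, the identity \eqref{dual} holds for exact forms. It therefore holds for all closed one-forms, and in particular for $\theta$. Combine it with Theorem \ref{main} and \eqref{comb}.
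\end{proof}

\begin{thebibliography}{BFK}

\bibitem[BZ1]{BZ1} J.-M. Bismut and W. Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}. Ast\'erisque 205 (1992).

\bibitem[BZ2]{BZ2} J.-M. Bismut and W. Zhang, Milnor and Ray-Singer metrics on the equivariant determinant of a flat vector bundle. \emph{Geom. Funct. Anal.} 4 (1994), 136--212.

\bibitem[Br]{Br} M. Braverman, New proof of the Cheeger-M\"uller theorem. \emph{Ann. Global Anal. Geom.} 23 (2003), 77--92.

\bibitem[BK]{BK} M. Braverman and T. Kappeler, Comparison of the refined analytic and the Burghelea-Haller torsions. \emph{Ann. Inst. Fourier} 57 (2007), 2361--2387.

\bibitem[BFK]{BFK} D. Burghelea, L. Friedlander and T. Kappeler, Asymptotic expansion of the Witten deformation of the analytic torsion. \emph{J. Funct. Anal.} 137 (1996), 320--363.

\bibitem[BH1]{BH1} D. Burghelea and S. Haller, Complex-valued Ray-Singer torsion. \emph{J. Funct. Anal.} 248 (2007), 27--78; arXiv:math/0604484.

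\bibitem[BH2]{BH2} D. Burghelea and S. Haller, Complex valued Ray-Singer torsion II. \emph{Math. Nachr.} 283 (2010), 1372--1402; arXiv:math/0610875.

\bibitem[CM]{CM} S. E. Cappell and E. Y. Miller, Complex-valued analytic torsion for flat bundles and for holomorphic bundles with $(1,1)$ connections. \emph{Comm. Pure Appl. Math.} 63 (2010), 133--202.

\bibitem[C]{C} J. Cheeger, Analytic torsion and the heat equation. \emph{Ann. of Math.} 109 (1979), 259--322.

\bibitem[DY]{DY} X. Dai and J. Yan, Witten deformation on non-compact manifolds: heat kernel expansion and local index theorem. arXiv:2011.05468.

\bibitem[Ge]{Ge} E. Getzler, A short proof of the local Atiyah-Singer index theorem. \emph{Topology} 25 (1986), 111--117.

\bibitem[Gi]{Gi} P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed., Chapter 1. CRC Press, 1995.

\bibitem[Gr]{Gr} P. Greiner, An asymptotic expansion for the heat equation. \emph{Arch. Rational Mech. Anal.} 41 (1971), 163--218.

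\bibitem[H]{H} R.-T. Huang, Refined analytic torsion: comparison theorems and examples. \emph{Illinois J. Math.} 51 (2007), 1309--1327.

\bibitem[L]{L} F. Laudenbach, On the Thom-Smale complex. Appendix to \cite{BZ1}.

\bibitem[MQ]{MQ} V. Mathai and D. Quillen, Superconnections, Thom classes, and equivariant differential forms. \emph{Topology} 25 (1986), 85--110.

\bibitem[Mu1]{Mu1} W. M\"uller, Analytic torsion and R-torsion of Riemannian manifolds. \emph{Adv. Math.} 28 (1978), 233--305.

\bibitem[Mu2]{Mu2} W. M\"uller, Analytic torsion and R-torsion for unimodular representations. \emph{J. Amer. Math. Soc.} 6 (1993), 721--753.

\bibitem[P]{P} V. K. Patodi, Curvature and the eigenforms of the Laplace operator. \emph{J. Differential Geom.} 5 (1971), 233--249.

\bibitem[RS]{RS} D. B. Ray and I. M. Singer, $R$-torsion and the Laplacian on Riemannian manifolds. \emph{Adv. Math.} 7 (1971), 145--210.

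\bibitem[SZ]{SZ} G. Su and W. Zhang, A Cheeger-M\"uller theorem for symmetric bilinear torsions. \emph{Chinese Ann. Math. Ser. B} 29 (2008), 385--424; arXiv:math/0610577.

\bibitem[T]{T} V. Turaev, Euler structures, nonsingular vector fields, and Reidemeister-type torsions. \emph{Math. USSR-Izv.} 34 (1990), 627--662.

\bibitem[W]{W} E. Witten, Supersymmetry and Morse theory. \emph{J. Differential Geom.} 17 (1982), 661--692.

\end{thebibliography}
\end{document}
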